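# Weak normality of eight-variable bent functions without a computer: the case of a degenerate second derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gillot, Langevin and Polujan proved by computer that every bent function in eight variables is affine on some 4-dimensional flat. We give a computer-free proof under an additional hypothesis on one second derivative of the function or its dual. **We do not recover their theorem at full strength.** Our main step is that any two bent functions in six variables are affine on a common 3-dimensional flat. We also obtain a complete computer-free proof of their theorem on cubic functions in eight variables.

## 1. Introduction

A *k-flat* is a k-dimensional affine subspace, and a *plane* is a 2-flat. Call a Boolean function on $\mathbb F_2^8$ *weakly normal* if it is affine, possibly constant, on some 4-flat. This is "normal or weakly normal" in the terminology of [GLP].

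### Previous results

Charpin [Ch] proved that cubic bent functions in eight variables are constant on some 4-flat, and asked about quartic ones. Polujan, Mariot and Picek [PMP] found a quartic one that is constant on no 4-flat. Haugland [H] showed by a pigeonhole argument that every Boolean function in at least eleven variables is affine on a 4-flat.

The main theorem of Gillot, Langevin and Polujan [GLP] states that every bent function in eight variables is weakly normal. Their proof is the only one I know. It starts from a computer classification of seven-variable quartics, modulo quadratics, into 68,443 classes. It sieves these classes, extends the surviving near-bent functions to about $2^{24}$ bent functions, and tests each one. Using another computer classification, they also prove that every cubic function in eight variables is weakly normal.

### What is proved here

Put $D_af(x)=f(x)+f(x+a)$. The letter $U$ always denotes a 2-dimensional linear subspace, and $D_U=D_aD_b$ for any basis $a,b$ of $U$.

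**Theorem 1.** *Let $f$ be bent on $\mathbb F_2^8$, and let $F$ be $f$ or its dual. Suppose that for some $U$ one of the following holds:*

1. *$D_UF$ is constant;*
2. *$D_UF$ vanishes on an affine hyperplane on which $D_aF$ is unbalanced for some nonzero $a\in U$.*

*Then $f$ is weakly normal.*

**Theorem 2.** *Any two bent functions on $\mathbb F_2^6$ are affine on a common 3-flat.*

**Corollary 3.** *The following functions on $\mathbb F_2^8$ are weakly normal:*

- (a) *every function of degree at most 3, bent or not;*
- (b) *every bent function with $\deg D_af\le2$ for some $a\ne0$;*
- (c) *every bent function whose restriction to some 6-flat is bent, or has all its Walsh values in $\{0,\pm16\}$.*

These statements also follow from the computations in [GLP]. What is new is the proofs, which use neither a computer nor a classification.

### What is not proved here

Theorem 1 covers more than $2^{87}$ functions (see Section 3). The completed Maiorana–McFarland class has fewer than $2^{78}$ members, but there are about $2^{106}$ bent functions in eight variables [LL]. I do not expect all of them to satisfy the hypothesis. For those that do not, I have no replacement for the computation in [GLP].

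## 2. Standard facts

The Walsh transform of $f$ is $\widehat f(u)=\sum_x(-1)^{f(x)+u\cdot x}$. A function in $2m$ variables is *bent* if $\widehat f=2^m(-1)^{\tilde f}$ for a Boolean function $\tilde f$, its *dual*. The dual is bent, and its dual is $f$. A function is bent exactly when $D_af$ is balanced for all $a\neq0$. For $m\ge2$, a bent function has degree at most $m$ [R].

**Quadratics.** If $\deg q\le 2$, its polar form $D_aD_bq$ is alternating and bilinear. The derivative $D_bq$ is constant exactly when $b$ lies in the radical of this form. On the radical, $b\mapsto D_bq$ is linear, and it is nonzero exactly when $q$ is balanced.

For $q$ on $\mathbb F_2^3$, let $r(q)$ be the vector of coefficients of $x_2x_3,\ x_1x_3,\ x_1x_2$. The polar form is then $\det(r(q),\cdot,\cdot)$. If $r(q)\neq0$, it spans the radical. For $U=d^\perp$ we have $D_Uq=d\cdot r(q)$.

**Cubics.** If $\deg g\le3$, then $T_g(a,b,c)=D_aD_bD_cg$ is an alternating trilinear form. The affine function $D_aD_bg$ is constant exactly when $T_g(a,b,\cdot)=0$. Call $T_g$ *decomposable* if it is a wedge product of three linear forms. This includes $T_g=0$.

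**Gluing.** If a function is affine on two cosets of $U$, with the same linear part on $U$, then it is affine on their union.

**Duality.** For $f$ bent on $\mathbb F_2^8$ and any subspace $E$, character orthogonality gives

$$\sum_{w\in E}(-1)^{\tilde f(u+w)+w\cdot x_0}=\frac{|E|}{16}\sum_{x\in x_0+E^\perp}(-1)^{f(x)+u\cdot x}.\tag{1}$$

Taking $\dim E=4$ shows that $f$ is weakly normal if and only if $\tilde f$ is.

**Second derivative equal to one.** If $D_Uf=1$, choose coordinates $(s,t,z)$ with $s,t$ along $U$. Then

$$f(s,t,z)=(s+B(z))(t+A(z))+g(z)\tag{2}$$

for some $A,B,g$. Summing over $s,t$ gives
$$\widehat f(\alpha,\beta,u)=2(-1)^{\alpha\beta}\,\widehat{(g+\alpha B+\beta A)}(u).$$
So $f$ is bent exactly when $g,\ g+A,\ g+B,\ g+A+B$ are all bent. This link between second derivatives and decompositions is due to Canteaut and Charpin [CC].

## 3. From six variables to eight

**Lemma 4.** *Let $f$ be any Boolean function on $\mathbb F_2^8$. Suppose that $f$ is affine, with the same linear part, on ten cosets of $U$ lying in one affine hyperplane. Then $f$ is weakly normal. In particular, $f$ is weakly normal if $D_Uf=0$.*

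*Proof.* After adding a linear function, $f$ is constant on each of the ten cosets. The pairs (coset, value) form ten points of a 6-dimensional affine space.

The even-sized subsets of these points with sum zero form a vector space of dimension at least $10-7=3$. In a 3-dimensional subspace of it, each point belongs to at most four of the seven nonempty sets. Their sizes therefore total at most $40<7\cdot 6$. Size 2 is impossible, so one set has size 4. Its four cosets form a 4-flat on which $f$ is affine.

If $D_Uf=0$, then $f$ is affine on all 64 cosets of $U$. Some set $C$ of 16 cosets shares a linear part. By Parseval on $\mathbb F_2^8/U$,
$$\sum_{u\ne0}\Big(\sum_{c\in C}(-1)^{u\cdot c}\Big)^2=64\cdot16-16^2>63\cdot 2^2.$$
The inner sums are even, so one has absolute value at least 4. Hence some affine hyperplane contains ten members of $C$. ∎

**Proof of Theorem 1, given Theorem 2.** By (1) we may assume $F=f$. If $D_Uf=0$, apply Lemma 4.

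If $D_Uf=1$, write $f$ as in (2). By Theorem 2, $g$ and $g+A$ are affine on a common 3-flat $L$. Then $A$ is affine on $L$, so
$$\{(s,A(z),z):s\in\mathbb F_2,\ z\in L\}$$
is a 4-flat. On it, $f=g(z)$ is affine.

Under hypothesis 2, sort the 32 cosets of $U$ in the hyperplane $H$ into four classes by the linear part of $f$. By (1),
$$\sum_{x\in H}(-1)^{f(x)+u\cdot x}\in\{0,\pm16\}.$$
Each coset with linear part $u|_U$ contributes $\pm4$, and the others contribute 0. So every class has even size. If all sizes were 8, then $D_af$ would be balanced on $H$ for every nonzero $a\in U$. Hence some class has size at least 10, and Lemma 4 applies. ∎

**Proof of Corollary 3.** (b) The function $D_af$ is balanced and has degree at most 2. So $D_bD_af=1$ for some $b$, and Theorem 1 applies.

(a) By (b) we may assume $f$ is not bent. Choose $a\ne0$ with $D_af$ unbalanced. This is a function of degree at most 2 on the odd-dimensional space $\mathbb F_2^8/\langle a\rangle$, so it has a nonzero radical vector $b$ there. Then $D_bD_af=0$, and Lemma 4 applies.

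(c) Write the 6-flat as $x_0+U^\perp$ and take $E=U$ in (1). The left side is always $\pm2$ in the first case, and always $0$ or $\pm4$ in the second. Thus $D_U\tilde f$ is constant. ∎

To justify the count in the introduction, note that the bent functions (2) correspond to quadruples of six-variable bent functions with sum zero. There are $b=5\,425\,430\,528$ six-variable bent functions [P], all lying in a space of dimension 42. By Cauchy–Schwarz there are at least $b^4/2^{42}>2^{87}$ such quadruples. No proof below uses this count.

## 4. Proof of Theorem 2

Let $g,h$ be bent on $V=\mathbb F_2^6$, and put $k=g+h$. All three functions have degree at most 3. Let $N$ be the number of 3-flats on which both $g$ and $h$ are affine.

### 4.1. A counting bound

For $u\in\{g,h,k\}$, let $\varepsilon_u(U)$ be $1$, $-1$ or $0$ according as $D_Uu$ is identically 0, identically 1, or nonconstant. Let $z_u$ be the number of $U$ with $D_Uu=0$. Call $U$ *rigid* if $D_Ug$ and $D_Uh$ are both constant.

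**Lemma 5.** *We have*
$$N\ \ge\ \frac{z_g+z_h+z_k}{7}+S,\qquad\text{where}\quad S=\sum_{U\text{ rigid}}\big(\varepsilon_g+\varepsilon_h+\varepsilon_k\big)(U).$$

*Proof.* The space $V$ has 651 subspaces $U$ and 11160 flats of dimension 3. Since $D_Uu$ is affine, the sum of $(-1)^{D_Uu}$ over the 16 cosets of $U$ is $16\varepsilon_u(U)$. Put
$$E_u=\sum_U\varepsilon_u(U),\qquad \sigma_u(a)=\sum_{x\in V/\langle a\rangle}(-1)^{D_au(x)}.$$
Expanding the square gives
$$\sum_{a\ne0}\sigma_u(a)^2=63\cdot32+6\cdot16E_u=96(21+E_u).$$
Hence
$$E_g=E_h=-21,\qquad E_k\ge-21.\tag{3}$$
Write $E=E_g+E_h+E_k$ and $z=z_g+z_h+z_k$.

A function on a 3-flat $L$ is affine exactly when it is orthogonal to all 16 affine functions on $L$. Therefore
$$256N=\sum_L\ \sum_{(c,c')}(-1)^{\sum_{x\in L}(c(x)g(x)+c'(x)h(x))},$$
where $(c,c')$ runs over the affine maps $L\to\mathbb F_2^2$. Label the four elements of $\mathbb F_2^2$ by $0,g,h,k$, and sort the terms by the rank of the map.

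*Rank 0.* The constant map $0$ contributes $11160$. A 3-flat is an ordered pair of parallel planes in 14 ways, so the constant map $u$ contributes
$$\frac1{14}\sum_U\big(256\varepsilon_u(U)^2-16\big)=\frac{128}{7}(2z_u-E_u)-744.$$

*Rank 1.* The fibres are two distinct parallel planes. The image $\{0,u\}$ contributes $15\cdot16E_u$. The image $\{u,v\}$, with both labels nonzero, contributes
$$\sum_U\big(256\varepsilon_u\varepsilon_v-16\varepsilon_{u+v}\big)(U).$$
The product $\varepsilon_u\varepsilon_v$ equals $\varepsilon_{u+v}$ at rigid $U$ and vanishes elsewhere. So rank 1 contributes $224E+256S$ in total.

*Rank 2.* The pair consisting of $L$ and the map is determined by a direction $a\ne0$ and three distinct points of $V/\langle a\rangle$, namely the fibres over $g,h,k$. We have $\sigma_g=0$, so inclusion–exclusion gives
$$\sum_{a\ne0}\big(\sigma_g\sigma_h\sigma_k-\sigma_g^2-\sigma_h^2-\sigma_k^2+64\big)(a)=-2016-96E.$$

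Adding the contributions yields
$$N=\frac{z+3(E+63)}7+S.$$
The lemma follows from (3). ∎

### 4.2. Two known facts

The first fact goes back to Rothaus and Dillon [R, D]. The second says that the orthomorphisms of $\mathbb F_2^3$ are affine (see [JDM]). We include proofs so that no enumeration is needed.

**Lemma 6.** *There is a 3-dimensional subspace $W$ such that $g$ is affine on every coset of $W$.*

*Proof.* By (3), $D_Ug=1$ for some $U$. As in (2), write $g=(s+B)(t+A)+q$. Here $q,\ q+A,\ q+B$ are bent in four variables, so $q,A,B$ have degree at most 2.

The coefficient of the degree-4 monomial in $AB$ is the sum of the Pfaffians of the polar forms of $A$, $B$ and $A+B$. It is zero because $\deg g\le3$. So one of these forms has rank at most 2. They are the polar forms of the three derivatives $D_ag$ with $0\ne a\in U$. Thus one such derivative has a radical of dimension at least 4, and $D_bD_ag=0$ for some $b\notin\langle a\rangle$.

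In new coordinates, then, $g=x\cdot\rho(w)+c(w)$ with $x\in\mathbb F_2^2$ and $w\in\mathbb F_2^4$. Bentness says that
$$\sum_{w\in\rho^{-1}(\lambda)}(-1)^{c(w)+u\cdot w}=\pm2\quad\text{for all }\lambda,u.$$
By Parseval each fibre has four points. They form a plane, since otherwise some $u$ would make the sum $\pm4$.

These four planes are disjoint, so their directions meet pairwise nontrivially. Hence the directions share a nonzero vector or lie in one 3-dimensional subspace. In the latter case each coset of that subspace consists of two parallel fibres. There are then at most two directions, and again they share a nonzero vector. Adjoin a shared vector to the $x$-space and use gluing. ∎

**Lemma 7.** *If $\theta$ and $\theta+\mathrm{id}$ are permutations of $\mathbb F_2^3$, then $\theta$ is affine.*

*Proof.* For $a\ne0$, both $a\cdot\theta(v)$ and $a\cdot\theta(v)+a\cdot v$ are balanced, and hence have degree at most 2. Put $e_a=r(a\cdot\theta)$. If $e_a\ne0$, both functions have derivative 1 along $e_a$. So $a\cdot e_a=0$ for all $a$, and the linear map $a\mapsto e_a$ has an alternating matrix.

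Suppose this matrix is nonzero. Then it has kernel $\langle n\rangle$ and image $n^\perp$ for some $n\ne0$, and $n\cdot\theta$ is affine. The map $\theta$ sends each level plane of $n\cdot\theta$ bijectively onto a plane, so it is affine there. Thus every $e_a$ lies in the direction of these level planes, which must be $n^\perp$. But then $n\cdot(\theta(v)+v)$ is constant, a contradiction. ∎

### 4.3. The function $h$ on the cosets of $W$

**From now on suppose that $N=0$.** Let $W$ be any subspace as in Lemma 6. In coordinates $(x,y)\in\mathbb F_2^3\times\mathbb F_2^3$, with $x$ along $W$,
$$g(x,y)=x\cdot\pi(y)+\gamma(y).$$
The map $\pi$ is a permutation, since $\widehat g$ never vanishes.

Define a linear map $R$ on $W$ by $Ra=r(a\cdot\pi)$. Its kernel consists of the $a\in W$ for which $D_ag$ is affine. If $R$ has rank at most 1, then in suitable coordinates the cubic part of $g$ is $(\ell(x)+cy_3)y_1y_2$. Therefore
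$$\operatorname{rank}R\le1\ \Longrightarrow\ T_g\text{ is decomposable}.\tag{4}$$

We study the restrictions $h_y=h(\cdot,y)$, in the spirit of Agievich's bent rectangles [A]. None of them is affine, since $N=0$. Gluing also gives:

**(G)** *Let $y\ne y'$ and $U=(\pi(y)+\pi(y'))^\perp\subset W$. Then $h_y$ and $h_{y'}$ cannot each be affine on some coset of $U$ with the same linear part.*

**Lemma 8.** *If $T_h|_W\ne0$, then after an affine substitution $x\mapsto x+t(y)$,*
$$h=\delta(x)+x\cdot M\pi(y)+\text{an affine function}.$$
*Here $\delta$ is the indicator of $0$, and $M$ and $M+I$ are invertible matrices.*

*Proof.* Each $h_y$ has degree 3, so
$$h_y(x)=\delta(x+t(y))+x\cdot p(y)+\eta(y).$$
The map $t$ is affine because $\deg h\le3$. The substitution makes $t=0$ and leaves $\pi$ unchanged.

On $W\setminus U$, the function $h_y$ is affine with linear part $p(y)|_U$. So (G) gives
$$p(y)+p(y')\notin\{0,\ \pi(y)+\pi(y')\}\quad\text{for }y\ne y'.$$
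Thus $p$ and $p+\pi$ are permutations. Lemma 7, applied to $p\circ\pi^{-1}$, gives $p=M\pi+\text{const}$ with $M$ as stated.

Finally, $\widehat h(u,v)=\pm8-2\widehat\eta(v)$. Since $h$ is bent, $\widehat\eta$ takes only the values $0,\pm8$. So $\eta$ is affine. ∎

**Lemma 9.** *Suppose $T_h|_W=0$ and $\operatorname{rank}R\ge2$. Then $\ker R=\langle n\rangle$ for some $n\ne0$. For $U\subset W$, the derivative $D_Uh$ is constant exactly when $n\in U$, and it is identically zero for exactly one $U$.*

*Proof.* Each $h_y$ has degree 2. The vector $r_y=r(h_y)$ is nonzero and depends affinely on $y$. Let $\tau_y$ be the constant $D_{r_y}h_y$.

If $r_y\in U$, then $h_y$ is affine on both cosets of $U$. Its linear parts there are the two forms $\lambda$ on $U$ with $\lambda(r_y)=\tau_y$. So (G) implies, for $y\neq y'$,
$$\pi(y)+\pi(y')\perp r_y,\,r_{y'}\quad\Longrightarrow\quad r_y=r_{y'}\ \text{ and }\ \tau_y\ne\tau_{y'}.\tag{5}$$

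Give the point $v=\pi(y)$ the *colour* $r_y$. Draw an arrow from $v$ to each of the three other points of the plane $\Pi_v=v+r_y^\perp$. By (5):

- two points joined by arrows in both directions have the same colour;
- no plane $\Pi_v$ is monochromatic, since $\tau$ takes only two values.

The colours form a flat missing 0, and by the second observation there is more than one colour. So there are two or four.

*Four colours.* The colours $r_1,\dots,r_4$ span $W$ and sum to zero. Write the colour classes as $\{v_i,v_i+d_i\}$. We claim that $r_i\cdot d_i=1$.

Otherwise $d_i$ is orthogonal to exactly two colours, $r_i$ and $r_j$. Let $w$ be either point of $\Pi_{v_i}$ outside class $i$. Both points of class $i$ send an arrow to $w$, so neither lies in $\Pi_w$. The colour of $w$ is therefore orthogonal to $d_i$, and so it is $r_j$.

Thus $\Pi_{v_i}$ is the union of classes $i$ and $j$, and $d_j=d_i$. The same argument with $i$ and $j$ exchanged gives $\Pi_{v_j}=\Pi_{v_i}$. This is impossible because $r_i\ne r_j$, and the claim follows.

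So all 24 arrows join points of different colours. There are 24 pairs of points of different colours, and each must carry exactly one arrow. This means that
$$(r_i+r_j)\cdot(v+v')=1\quad\text{for $v$ in class $i$ and $v'$ in class $j\neq i$}.$$
Hence $d_i\perp r_i+r_j$ for all $j$. These differences span a 2-dimensional space independent of $i$, so all the $d_i$ are equal.

The fibres of $y\mapsto r_y$ are parallel lines, say with direction $e$. We have shown that $D_e\pi$ is constant. Then the image of $R$ lies in $\langle e\rangle$, contrary to the hypothesis.

*Two colours $r,r'$.* Let $d\ne0$ be orthogonal to both. The points $v$ and $v+d$ are joined in both directions, so they have the same colour. The colour classes are therefore complementary planes, with normal vector $n\in\{r,r',r+r'\}$. No $\Pi_v$ is monochromatic, so $n=r+r'$.

Up to a constant, $n\cdot\pi(y)$ is the indicator of $r_y=r$, which is affine. Hence $Rn=0$.

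The derivative $D_Uh$ vanishes at $(x,y)$ exactly when $r_y\in U$. If $n\in U$, then $U$ contains both or neither of $r,r'$. If $n\notin U$, it contains exactly one. Only $U=\langle r,r'\rangle$ contains both. This proves the remaining assertions. ∎

### 4.4. The contradiction

By symmetry between $g$ and $h$, the following three cases cover all possibilities.

**Case 1: no $D_ng$ with $n\neq0$ is affine.** Take $W$ from Lemma 6. Then $R$ is invertible. So $T_h|_W\ne0$ by Lemma 9, and $h$ has the form given in Lemma 8.

Suppose $U=\langle a,b\rangle$ is rigid. For all $x\in W$,
$$0=T_g(x,a,b)=\det(Rx,a_y,b_y).$$
So $a_y$ and $b_y$ are dependent, and we may take $a\in W$. Next,
$$0=T_h(x,a,b)=\det(x,a,b_x)\quad\text{for all }x\in W,$$
so we may take $b_x=0$. Now
$$D_Ug=D_{b_y}(a\cdot\pi),\qquad D_Uh=D_{b_y}\big((M^{\mathsf T}a)\cdot\pi\big).$$
Both are constant, so $Ra=b_y=RM^{\mathsf T}a$. Then $M^{\mathsf T}a=a$, although $M+I$ is invertible.

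Hence no $U$ is rigid. All seven $U\subset W$ have $D_Ug=0$, so Lemma 5 gives $N\ge1$, a contradiction.

**Case 2: $D_ng$ is affine for some $n\ne0$, and $T_g$ is not decomposable.** In affine coordinates with $\xi$ along $n$ and $s=D_ng$,
$$g=\xi s+q_s(w),\qquad w\in\mathbb F_2^4.$$
Both $q_0$ and $q_1$ are bent, so they are quadratic with nondegenerate polar forms $\omega_0,\omega_1$. The form $\omega_0+\omega_1$ is also nondegenerate, because $T_g=s\wedge(\omega_0+\omega_1)$ is not decomposable.

Each $w\ne0$ therefore lies in exactly one 2-dimensional subspace $P$ that is isotropic for both forms, namely
$$P=\ker\omega_0(w,\cdot)\cap\ker\omega_1(w,\cdot).$$
There are five such subspaces, and they partition the nonzero vectors. The function $g$ is affine on all cosets of each $W_P=\langle n\rangle+P$. By (4), the map $R$ attached to $W_P$ has rank 2 and kernel $\langle n\rangle$.

Let $H$ be the direction of the hyperplane $s=0$, and identify $H/\langle n\rangle$ with the $w$-space.

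Suppose first that $T_h$ vanishes on all five $W_P$. By Lemma 9, $D_wD_nh$ is constant for every $w$, and this constant is linear in $w$. Its kernel contains at least seven nonzero vectors. Two of them lie in the same $P$, so the kernel contains $P$. Then three subspaces $U\subset W_P$ have $D_Uh=0$, contradicting Lemma 9.

So Lemma 8 applies to some $W=W_P$. In its coordinates $H=W\oplus Y$, where $Y\subset\{x=0\}$ is the direction of the level planes of $n\cdot\pi(y)=s$. The permutation $\pi$ maps these planes onto planes, so it is affine on each. Consequently:

- $D_Yh=0$;
- on $H$ we have $T_h(n,a,b)=\det(n,a_x,b_x)$, so the radical of this form on $H/\langle n\rangle$ is the image $\overline Y$ of $Y$.

Choose $P'$ among the five subspaces that contains a nonzero vector of $\overline Y$. Then $T_h|_{W_{P'}}=0$. By Lemma 9, $D_wD_nh$ is constant for every $w\in P'$. So $P'$ lies in the radical, and $P'=\overline Y$.

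Now $Y\subset W_{P'}$, the derivative $D_Yh$ is constant, and $n\notin Y$. This contradicts Lemma 9.

**Case 3: $T_g$ and $T_h$ are both decomposable.** Suppose they vanish on a common hyperplane. On that hyperplane, $g$ and $h$ have degree at most 2.

Any two alternating forms in dimension $2m+1$ have a common totally isotropic subspace of dimension $m+1$. This is clear for $m=0$. For $m\ge1$, take $a\neq0$ in the radical of the first form. Choose a hyperplane containing $a$ and orthogonal to $a$ for the second form, and apply induction to its quotient by $\langle a\rangle$. Taking $m=2$ gives $N>0$, a contradiction.

Otherwise $T_g$ and $T_h$ are nonzero and their six linear factors are independent. Their kernels $K,K'$ are then complementary 3-dimensional subspaces.

The derivative $D_Ug$ is constant exactly when $U\cap K\ne0$. This holds for $651-7\cdot64=203$ subspaces $U$. By (3), $z_g=(203-21)/2=91$, and likewise $z_h=91$.

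The rigid subspaces are the $\langle a,b\rangle$ with $0\ne a\in K$ and $0\ne b\in K'$. For fixed $a$ and $u\in\{g,h,k\}$, the constant $D_aD_bu$ is linear in $b\in K'$. Hence
$$\sum_{0\ne b\in K'}\varepsilon_u(\langle a,b\rangle)\ge-1.$$
Thus $S\ge-21$, and Lemma 5 gives $N\ge26-21>0$, a contradiction.

This proves Theorem 2, and with it Theorem 1 and Corollary 3. ∎
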